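\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ncase}{\medskip\noindent}

\title{Evseev's isomorphism theorem and monomial lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

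\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a $p$-subgroup of a finite group $G$, and let $N_G(P)\le H\le G$. Evseev's refinements of the McKay and Alperin--McKay conjectures rest on his theorem that induction and restriction identify certain quotients of groups of virtual characters of $G$ and $H$. We give a short proof of this theorem for arbitrary $P$. The tools are Brauer's induction theorem, the Krull--Schmidt theorem and the counting of orbits of $p$-groups. The proof needs neither the theory of vertices nor the correspondences of Green and Brauer.
\end{abstract}

\section{Introduction}

\subsection{Induction, restriction and the McKay conjecture}

Let $p$ be a prime and $G$ a finite group. The McKay conjecture, now a theorem of Cabanes and Sp\"ath~\cite{CS}, says that the number of irreducible characters of degree prime to $p$ does not change on passing from $G$ to the normaliser of a Sylow $p$-subgroup. Evseev~\cite{Ev} proposed refinements of this statement, and of its block version, in which the characters are matched compatibly with induction and restriction. He later verified them for symmetric groups, in the form of his property (IRC)~\cite{EvSym}, and Moret\'o~\cite{Mor} has related them to conjectures on character values. The refinements are built on an isomorphism that exists for every finite group, and that isomorphism is our subject.

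For a finite group $X$, put $\cC(X)=\mathbb Z\Irr(X)$. Given a $p$-subgroup $P$ of $X$, let $\cC(X,P)$ be the span of the irreducible characters whose $p$-blocks have a defect group inside $P$, and let $\Proj_P\colon\cC(X)\to\cC(X,P)$ be the orthogonal projection. The next two definitions come from~\cite{Ev}.

\begin{defi}
For a $p$-subgroup $P$ of $G$ and a subgroup $H\le G$, the set $\cS(G,P,H)$ consists of all subgroups of the intersections $P\cap{}^tP$ with $t\in G-H$.
\end{defi}

\begin{defi}\label{defI}
Let $P$ be a $p$-subgroup of $X$, and let $\cT$ be a set of subgroups of $P$ closed under taking subgroups. We write $\cI(X,P,\cT)$ for the sum of the groups $\Ind_L^X\cC(L)$ over those $L\le X$ for which $L\cap P$ is a Sylow $p$-subgroup of $L$ and belongs to $\cT$.
\end{defi}

Conjugate subgroups induce the same characters. So the sum may equally be taken over all $L$ whose Sylow $p$-subgroups are $X$-conjugate to a member of $\cT$.

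\begin{thm}[Evseev~\cite{Ev}, Theorem 2.6]\label{main}
Let $P$ be any $p$-subgroup of $G$, let $N_G(P)\le H\le G$, and put $\cS=\cS(G,P,H)$. Write $\cI_G=\cI(G,P,\cS)$ and $\cI_H=\cI(H,P,\cS)$. Then
\begin{enumerate}[(i)]
\item $\Ind_H^G\cC(H,P)\subseteq\cC(G,P)+\cI_G$;
\item $\Ind_H^G\cI_H\subseteq\cI_G$;
\item $\Proj_P\Res^G_H\cI_G\subseteq\cI_H$;
\item $\Ind_H^G$ induces an isomorphism
\[
\frac{\cC(H,P)}{\cI_H\cap\cC(H,P)}\longrightarrow\frac{\cC(G,P)+\cI_G}{\cI_G},
\]
whose inverse is induced by $\Proj_P\Res^G_H$.
\end{enumerate}
\end{thm}

When $P$ is a Sylow subgroup, $\Proj_P$ is the identity and this is Theorem~1.4 of~\cite{Ev}. For that case Evseev sketches a short argument with ordinary characters (\cite{Ev}, Remark~2.8). His proof of the general case, the only earlier one known to us, requires much more. It takes a lattice affording an irreducible character and follows its vertex and its block through the Green correspondence, using Nagao's theorem and Brauer's first main theorem. It then returns to characters by a theorem of Willems~\cite{Wil} on relatively projective lattices, which Evseev deduces from Green's indecomposability theorem.

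We assume none of these results. The point is that Theorem~\ref{main} is linear, so there is no reason to work with irreducible characters. We apply Brauer's induction theorem first, and from then on meet only monomial lattices and their direct summands. What we need to know about these can be read off from the fixed points of $p$-subgroups on cosets. In the same way, we never match individual blocks of $G$ and $H$. The map $\Proj_P$ is given by one central idempotent in each group, and an orbit count compares the two.

The individual ingredients have a long history. The study of permutation modules through fixed points and the Brauer construction goes back to Scott~\cite{Sco}, Puig and Brou\'e~\cite{Bro}; for monomial lattices see Boltje~\cite{Bol} and Boltje and K\"ulshammer~\cite{BK}. Proposition~\ref{crit} is in substance an easy special case of Willems' theorem, and its reduction to elementary subgroups is the one used in \cite{Ev}, Theorem~2.3. Lemma~\ref{idem} adapts the usual relative trace argument for Brauer's first main theorem (cf.\ Green~\cite{Gre}). The observation on elementary subgroups at the end of our proof is taken from Evseev's sketch of the Sylow case. Our contribution is to show that these elementary pieces, all proved below, suffice for the whole theorem.

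Section~\ref{mono} gives a criterion for the character of a lattice to lie in $\cI(X,P,\cT)$. In Section~\ref{blocks} we compare the two idempotents and prove Theorem~\ref{main}.

\subsection{Notation and standard facts}

\noindent\textbf{Groups.}
All groups are subgroups of $G$, and ${}^gQ=gQg^{-1}$. If $Q$ acts on a module $M$, then $M^Q$ is the set of fixed points. For $R\le Q$, the relative trace $\Tr_R^Q\colon M^R\to M^Q$ sends $m$ to $\sum_{uR\in Q/R}um$. On a group algebra the action is by conjugation. A group $E$ is \emph{elementary} if it is the direct product of a cyclic group and a group of prime power order. It is then the direct product of its unique Sylow $p$-subgroup $E_p$ and a $p'$-group.

\ncase\textbf{Rings.}
We fix a complete discrete valuation ring $\cO$ of characteristic $0$ containing a primitive $|G|$-th root of unity, with algebraically closed residue field $k=\cO/\mathfrak p$ of characteristic $p$. A bar denotes reduction modulo $\mathfrak p$. If $C$ is a $p'$-group, then $\cO C$ is a product of matrix algebras over $\cO$, one for each irreducible character. For a $p$-subgroup $Q$ of $X$, the Brauer map
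\[
\Br_Q\colon(\cO X)^Q\to kC_X(Q),\qquad \sum_{g\in X}a_gg\mapsto\sum_{g\in C_X(Q)}\bar a_gg,
\]
is a ring homomorphism. A \emph{block} of $X$ is a primitive idempotent $c$ of $Z(\cO X)$, so the ring $Z(\cO X)c$ is local. Its \emph{defect groups} are the subgroups $D$ minimal subject to $c\in\Tr_D^X((\cO X)^D)$. See~\cite{The} for this background.

\ncase\textbf{Modules.}
An \emph{$\cO X$-lattice} is a left $\cO X$-module that is free of finite rank over $\cO$. The character of a lattice $M$ is written $[M]$. By the Krull--Schmidt theorem, a direct summand of a direct sum of indecomposable lattices is isomorphic to the direct sum of some of them. For a linear character $\lambda$, we denote by $\cO_\lambda$ the lattice of rank one affording it.

\section{Monomial lattices}\label{mono}

\subsection{The Brauer construction}

An $\cO X$-lattice is \emph{monomial} if it is a direct sum of $\cO$-submodules of rank one, called its \emph{lines}, that are permuted by $X$. Equivalently, it is a direct sum of lattices $\Ind_L^X\cO_\lambda$, one for each orbit of lines. The lines of $\Ind_L^X\cO_\lambda$ correspond to the cosets in $X/L$.

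For any $\cO X$-lattice $M$ and any $p$-subgroup $Q$ of $X$, put
\[
M(Q)=\bar M^Q\Big/\sum_{R<Q}\Tr_R^Q(\bar M^R).
\]
Note that we reduce modulo $\mathfrak p$ before taking fixed points. This is a $kC_X(Q)$-module whose underlying space depends only on $\Res^X_QM$. The construction commutes with direct sums, and $\dim M(Q)$ is unchanged when $Q$ is replaced by an $X$-conjugate. The following lemma is well known (cf.~\cite{Bro}).

\begin{lem}\label{brauer}
Let $M$ be an $\cO X$-lattice and $Q$ a $p$-subgroup of $X$.
\begin{enumerate}[(i)]
\item If $M$ is monomial, then $\Res^X_Q\bar M$ is the permutation module on the lines of $M$, and $\dim M(Q)$ is the number of $Q$-stable lines.
\item If $a\in Z(\cO X)$ is an idempotent, then $(aM)(Q)=\Br_Q(a)M(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $k^\times$ has no element of order $p$, the stabiliser in $Q$ of a line acts trivially on the reduction of that line. So $\bar M$ has a basis permuted by $Q$, with one vector for each line. The orbit sums form a basis of $\bar M^Q$. The sum over a non-trivial orbit is a trace from a proper subgroup, namely a point stabiliser. Conversely, a trace from a proper subgroup has coefficient $0$ at each fixed basis vector. Hence the fixed basis vectors give a basis of $M(Q)$.

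(ii) The element $\bar a-\Br_Q(a)$ is a linear combination of sums over non-trivial $Q$-orbits in $X$. It is therefore a sum of elements $\Tr_R^Q(y)$ with $R<Q$ and $y\in(kX)^R$. As $\Tr_R^Q(y)m=\Tr_R^Q(ym)$ for $m\in\bar M^Q$, the elements $a$ and $\Br_Q(a)$ act in the same way on $M(Q)$.
\end{proof}

\subsection{Brauer's induction theorem and direct summands}

\begin{thm}[Brauer; see \cite{Isa}, Theorem 8.4]\label{BrInd}
The group $\cC(X)$ is spanned by the characters $\Ind_E^X\lambda$ with $E$ elementary and $\lambda$ linear.
\end{thm}

For the rest of this section, $P$ and $\cT$ are as in Definition~\ref{defI}.

\begin{cor}\label{span}
The group $\cI(X,P,\cT)$ is spanned by the characters $\Ind_E^X\lambda$ with $E$ elementary, $\lambda$ linear and $E_p\in\cT$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{BrInd} to each $L$ in Definition~\ref{defI}, and conjugate $E$ within $L$ so that $E_p\le L\cap P$.
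\end{proof}

\begin{prop}\label{crit}
Let $N$ be a direct summand of a monomial $\cO X$-lattice $M$. Suppose that every $p$-subgroup $Q$ with $N(Q)\ne0$ is $X$-conjugate to a member of $\cT$. Then $[N]\in\cI(X,P,\cT)$.
\end{prop}

\begin{proof}
Put $\chi=[N]$. Apply Theorem~\ref{BrInd} to $1_X$ and multiply by $\chi$. This expresses $\chi$ as an integral combination of characters $\Ind_E^X(\lambda\cdot\Res^X_E\chi)$, where $E=R\times C$ with $R$ a $p$-group and $C$ a $p'$-group. It suffices to show that $\Res^X_E\chi$ is a sum of characters induced from subgroups $Q\times C$ with $Q\le R$ and $N(Q)\ne0$, since multiplication by $\lambda$ preserves this property.

The lattice $\Res^X_RM$ is a direct sum of lattices $D=\Ind_Q^R\cO_\mu$. Each $D$ is indecomposable: $\bar D$ is a transitive permutation module, so $\dim\bar D^R=1$, whereas every non-zero $kR$-module has a non-zero fixed vector.

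Write $\Res^X_E\chi=\sum_{\psi\in\Irr(C)}\theta_\psi\times\psi$. Fix $\psi$, and let $i$ be an idempotent of rank one in the corresponding matrix factor of $\cO C$. Then $\theta_\psi(r)=\chi(ri)$ for $r\in R$, so $\theta_\psi$ is afforded by the direct summand $iN$ of $\Res^X_RN$. By the Krull--Schmidt theorem, $iN$ is a direct sum of lattices $D=\Ind_Q^R\cO_\mu$. For each of these, $D(Q)\ne0$ by Lemma~\ref{brauer}(i), and hence $N(Q)\ne0$. Thus $\theta_\psi\times\psi$ is a sum of characters $\Ind_{Q\times C}^E(\mu\times\psi)$ of the required kind.
\end{proof}

\section{Blocks with a defect group in $P$}\label{blocks}

We now adopt the notation of Theorem~\ref{main}, and $X$ stands for either $G$ or $H$. Call a subgroup of $P$ \emph{large} if it is not in $\cS$. By the definition of $\cS$,
\begin{equation}\label{large}
\text{if $Q$ is large, $g\in G$ and $Q\le{}^gP$, then $g\in H$.}
\end{equation}
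In particular, $C_G(Q)\le N_G(Q)\le H$ for every large $Q$.

\subsection{Two central idempotents}

Let $b_X$ be the sum of the blocks of $X$ that have a defect group inside $P$. Thus $\Proj_P[M]=[b_XM]$ for every $\cO X$-lattice $M$.

\begin{lem}\label{idem}
Let $Q$ be a $p$-subgroup of $X$.
\begin{enumerate}[(i)]
\item If $\Br_Q(b_X)\ne0$, then $Q$ is $X$-conjugate to a subgroup of $P$.
\item If $Q$ is large, then $\Br_Q(b_G)=\Br_Q(b_H)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of defect groups, $b_X$ is the sum of the blocks lying in the ideal $A_X=\Tr_P^X((\cO X)^P)$ of $Z(\cO X)$. In a sum $\Tr_P^X(y)=\sum_{gP\in X/P}{}^gy$, terms from the same $Q$-orbit of cosets have the same coefficients on $C_X(Q)$. So only the $Q$-fixed cosets, those with $Q\le{}^gP$, contribute to $\Br_Q(\Tr_P^X(y))$. This proves (i).

Let $Q$ be large. By~\eqref{large} all the fixed cosets lie in $H$, so
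\[
\Br_Q(\Tr_P^G(y))=\Br_Q(\Tr_P^H(y))\qquad\text{for }y\in(\cO G)^P.
\]
Since $C_G(Q)\le H$, the right-hand side is unchanged if we delete from $y$ its terms outside $H$. Therefore $\Br_Q(A_G)=\Br_Q(A_H)$.

If a block $c$ of $X$ is not in $A_X$, then $cA_X$ is a proper ideal of the local ring $Z(\cO X)c$, and so is nilpotent modulo $\mathfrak p$. Hence $(1-b_X)A_X$ is nilpotent modulo $\mathfrak p$. For an idempotent $f\in\Br_Q(A_X)$, the element $(1-\Br_Q(b_X))f$ is thus both idempotent and nilpotent, which forces $f=\Br_Q(b_X)f$. Using this for both choices of $X$, we get $\Br_Q(b_G)=\Br_Q(b_G)\Br_Q(b_H)=\Br_Q(b_H)$.
\end{proof}

\subsection{The isomorphism}

Call an $\cO X$-lattice \emph{standard} if it has the form $\Ind_E^X\cO_\lambda$ with $E$ elementary and $E_p\le P$. Let $\cJ_X$ be the span of the characters of the standard lattices. By Corollary~\ref{span}, this is $\cI(X,P,\cT)$ for the set $\cT$ of all subgroups of $P$.

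\begin{lem}\label{test}
Let $N$ be either a direct summand of a standard $\cO X$-lattice, or $b_XM$ for a monomial $\cO X$-lattice $M$. Then $[N]\in\cJ_X$. If moreover $N(Q)=0$ for all large $Q$, then $[N]\in\cI_X$.
\end{lem}

\begin{proof}
Any $Q$ with $N(Q)\ne0$ is $X$-conjugate to a subgroup of $P$. This follows from Lemma~\ref{brauer}(i) in the first case, and from Lemmas~\ref{brauer}(ii) and~\ref{idem}(i) in the second. Under the extra hypothesis, that subgroup of $P$ lies in $\cS$. Now apply Proposition~\ref{crit}.
\end{proof}

Characters of monomial lattices span $\cC(X)$, so the first assertion of the lemma gives
\begin{equation}\label{CJ}
\cC(X,P)\subseteq\cJ_X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $b=b_G$, $e=b_H$, $\Ind=\Ind_H^G$ and $\Res=\Res^G_H$. Throughout, $Q$ denotes an arbitrary large subgroup.

(ii) This is transitivity of induction.

(iii) By Corollary~\ref{span}, $\cI_G$ is spanned by the characters of the standard lattices $M=\Ind_E^G\cO_\lambda$ with $E_p\le P\cap{}^tP$ for some $t\notin H$. If $Q$ fixed a coset $gE$, then $Q\le{}^gP\cap{}^{gt}P$, and \eqref{large} would put both $g$ and $gt$ in $H$. So $M(Q)=0$. Lemma~\ref{test} applied to $e\Res M$ proves (iii). Applied to $bM$, it also gives
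\begin{equation}\label{stable}
\Proj_P\cI_G\subseteq\cI_G.
\end{equation}

(i) Let $V=\Ind_E^H\cO_\lambda$ be a standard $\cO H$-lattice, so that $\Ind V$ is standard too. For a direct summand $U$ of $V$, write
\[
\Res\Ind U=U\oplus U',\qquad\text{where }U'=\sum_{g\in G-H}g\otimes U.
\]
The lattice $V'$ is monomial, and its lines correspond to the cosets $gE$ with $g\notin H$. By~\eqref{large}, $Q$ fixes none of these, so $V'(Q)=0$. As $U'$ is a direct summand of $V'$, it follows that $(\Ind U)(Q)=U(Q)$ as modules for $C_G(Q)=C_H(Q)$. Lemmas~\ref{brauer}(ii) and~\ref{idem}(ii) now yield
\[
(b\Ind U)(Q)=(eU)(Q)\qquad\text{and}\qquad((1-b)\Ind U)(Q)=((1-e)U)(Q).
\]
Take $U=(1-e)V$ in the first equation and $U=eV$ in the second. We find that $N(Q)=0$ whenever $N$ is one of
\[
N_1=eV',\qquad N_2=b\Ind((1-e)V),\qquad N_3=(1-b)\Ind(eV).
\]
By Lemma~\ref{test}, $[N_1]\in\cI_H$ and $[N_2],[N_3]\in\cI_G$. Hence, for $\phi=[V]$,
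\begin{align}
\Proj_P\Res\Ind\phi&\equiv\Proj_P\phi\pmod{\cI_H},\label{c1}\\
\Proj_P\Ind\phi&\equiv\Ind\Proj_P\phi\pmod{\cI_G},\label{c2}
\end{align}
because the two sides differ by $[N_1]$ and by $[N_2]-[N_3]$ respectively. By linearity, both congruences hold for all $\phi\in\cJ_H$. By~\eqref{CJ} they hold in particular for $\phi\in\cC(H,P)$. In that case $\Proj_P\phi=\phi$, and \eqref{c2} gives (i).

(iv) Parts (i)--(iii) show that the two maps between the quotients are well defined, and \eqref{c1} shows that $\Proj_P\Res$ induces a left inverse of the map induced by $\Ind$. We are left to prove that the latter map is onto.

If $E\le G$ is elementary and $E_p\le P$, then either $E_p\in\cS$, or $E_p$ is large and $E\le N_G(E_p)\le H$. Therefore $\cJ_G\subseteq\cI_G+\Ind\cJ_H$. Given $\chi\in\cC(G,P)$, we can thus use~\eqref{CJ} to find $\phi\in\cJ_H$ with $\chi\equiv\Ind\phi\pmod{\cI_G}$. By~\eqref{stable} and~\eqref{c2},
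\[
\chi=\Proj_P\chi\equiv\Proj_P\Ind\phi\equiv\Ind\Proj_P\phi\pmod{\cI_G}.
\]
Since $\Proj_P\phi\in\cC(H,P)$, the proof is complete.
\end{proof}

\begin{remark}
Once Proposition~\ref{crit} is proved, no lattice has to be split into indecomposable summands: $N_1$, $N_2$ and $N_3$ are cut out by explicit idempotents. The equality $V'(Q)=0$ does the work that the Green correspondence does in~\cite{Ev}, and Lemma~\ref{idem}(ii), with Lemma~\ref{brauer}(ii), does the work of Nagao's theorem and Brauer's first main theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bol} R.~Boltje, \emph{Linear source modules and trivial source modules}, Proc. Sympos. Pure Math. \textbf{63} (1998), 7--30.

\bibitem{BK} R.~Boltje and B.~K\"ulshammer, \emph{A generalized Brauer construction and linear source modules}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3411--3428.

\bibitem{Bro} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985), 401--408.

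\bibitem{CS} M.~Cabanes and B.~Sp\"ath, \emph{The McKay conjecture on character degrees}, Ann. of Math. (2026).

\bibitem{Ev} A.~Evseev, \emph{The McKay conjecture and Brauer's induction theorem}, arXiv:1009.1413.

\bibitem{EvSym} A.~Evseev, \emph{Character correspondences for symmetric groups and wreath products}, arXiv:1208.2380.

\bibitem{Gre} J.~A.~Green, \emph{Some remarks on defect groups}, Math. Z. \textbf{107} (1968), 133--150.

\bibitem{Isa} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Mor} A.~Moret\'o, \emph{Alperin's main problem of block theory}, arXiv:2605.11988.

\bibitem{Sco} L.~L.~Scott, \emph{Modular permutation representations}, Trans. Amer. Math. Soc. \textbf{175} (1973), 101--121.

\bibitem{The} J.~Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.

\bibitem{Wil} W.~Willems, \emph{A note on Brauer's induction theorem}, J. Algebra \textbf{58} (1979), 523--526.

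\end{thebibliography}

\end{document}
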